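# A short proof of the Fernández–Maillard construction theorem for specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández and Maillard extended single-site conditional densities on a general spin space to a specification, assuming weak non-nullness and a two-site compatibility condition. They also proved uniqueness, continuity, and a single-site characterization of consistent measures. We derive these results from one telescoping identity, with no induction on the volume. The argument also answers their question about arbitrary consistent measures. One measurability assertion in their statement is false for arbitrary measurable spin spaces. We give a counterexample, and we prove the assertion for standard Borel spaces and, for arbitrary spaces, under the hypothesis of either their uniqueness or their continuity statement.

## 1. The theorem

Let $(E,\mathcal E)$ be a measurable space, and let $\Omega=E^{\mathbb Z^d}$ carry the product $\sigma$-algebra $\mathcal F$. The letters $\Lambda,\Gamma,\Theta,V$ denote finite sets of sites, and $\mathcal F_{\Lambda^c}$ is generated by the spins outside $\Lambda$. For $x\in E^\Lambda$, the configuration $x\omega$ equals $x$ on $\Lambda$ and $\omega$ elsewhere. The set $\{x\omega:x\in E^\Lambda\}$ is the *$\Lambda$-fibre* of $\omega$.

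Each site has a measure $\lambda^i$ on $E$. These measures are $\sigma$-finite, as is implicit in the use of product measures and Fubini's theorem in [7]. Put $\lambda^\Lambda=\bigotimes_{i\in\Lambda}\lambda^i$ and
$$\lambda_\Lambda h(\omega)=\int h(x\omega)\,\lambda^\Lambda(dx).$$
We write $\rho\lambda_\Lambda$ for the kernel $h\mapsto\lambda_\Lambda(\rho h)$. A set is *non-null* if it lies in no measurable null set. By Fubini's theorem, a finite product of non-null sets is non-null.

A *specification* is a family of probability kernels $\gamma_\Lambda$ such that $\gamma_\Lambda(A\mid\cdot)$ is $\mathcal F_{\Lambda^c}$-measurable for $A\in\mathcal F$ and equals $1_A$ for $A\in\mathcal F_{\Lambda^c}$, and such that $\gamma_\Lambda\gamma_\Gamma=\gamma_\Lambda$ for $\Gamma\subset\Lambda$.

We are given measurable functions $\rho_i:\Omega\to[0,\infty)$ satisfying the hypotheses of [7].

**(N)** $\lambda_i\rho_i\equiv1$ for every $i$.

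**(H1)** For all $\omega$, $V$ and $j\notin V$, the following set $b(j,V,\omega)$ is nonempty. It consists of the spins $x_j$ such that, on the $V$-fibre of $x_j\omega$, the function $\rho_j$ is positive and each function $\lambda_i(\rho_i/\rho_j)$, $i\ne j$, is bounded away from $0$ and $\infty$.

**(H2)** For all $\omega$, $i\ne j$, $x_i\in b(i,\{j\},\omega)$ and $x_j\in b(j,\{i\},\omega)$,
$$\frac{\rho_i(\omega)\,\rho_j(x_i\omega)}{\rho_i(x_i\omega)\,\lambda_j(\rho_j/\rho_i)(x_i\omega)}
=\frac{\rho_j(\omega)\,\rho_i(x_j\omega)}{\rho_j(x_j\omega)\,\lambda_i(\rho_i/\rho_j)(x_j\omega)}.$$

We use the bounds in (H1) only for $i\in V$, where no division by zero occurs. Directly from the definition,
$$b(j,V,\omega)\subset b(j,V',\sigma)\quad\text{if }V'\subset V\text{ and }\sigma=\omega\text{ off }V\cup\{j\}.\tag{1}$$
For disjoint $\Theta,\Gamma$, put $b(\Theta,\Gamma,\omega)=\prod_{j\in\Theta}b(j,(\Theta\cup\Gamma)\setminus\{j\},\omega)$.

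**Theorem.** Assume (N), (H1) and (H2).

**(A) Construction.** There are functions $\rho_\Lambda:\Omega\to[0,\infty)$, measurable on every fibre, with $\rho_{\{i\}}=\rho_i$, such that $\gamma_\Lambda=\rho_\Lambda\lambda_\Lambda$ satisfies $\gamma_\Lambda1=1$ and $\gamma_\Lambda\gamma_\Gamma=\gamma_\Lambda$ for $\Gamma\subset\Lambda$. For disjoint $\Theta,\Gamma$ and every $x\in b(\Theta,\Gamma,\omega)$,
$$\rho_{\Theta\cup\Gamma}(\omega)=\frac{\rho_\Theta(\omega)}{R_\Theta^\Gamma(\omega)},\qquad
R_\Theta^\Gamma(\omega)=\Big(\frac{\rho_\Theta}{\rho_\Gamma}\,\lambda_\Gamma\Big(\frac{\rho_\Gamma}{\rho_\Theta}\Big)\Big)(x\omega)\in(0,\infty],\tag{2}$$
and $R_\Theta^\Gamma(\omega)$ does not depend on $x$. Thus $(\gamma_\Lambda)$ is a specification whenever the $\rho_\Lambda$ are $\mathcal F$-measurable.

**(M) Measurability.** The $\rho_\Lambda$ are $\mathcal F$-measurable if $E$ is standard Borel. For arbitrary $E$, they are $\mathcal F$-measurable under the hypothesis of (I) or of (II).

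**(I) Uniqueness.** Suppose every $b(j,V,\omega)$ is $\lambda^j$-non-null. Then $(\gamma_\Lambda)$ is the only specification with single-site kernels $\rho_i\lambda_i$. In particular, $\rho_\Lambda$ is unique up to a null set on each $\Lambda$-fibre.

**(II) Continuity.** Let $E$ be a topological space with its Borel $\sigma$-algebra, and let the $\rho_i$ be sequentially continuous. Suppose that for all $V$ and $j\notin V$ there is $x_j\in\bigcap_\omega b(j,V,\omega)$ with
$$\int\sup_\omega\frac{\rho_i}{\rho_j}(\sigma_ix_j\omega)\,\lambda^i(d\sigma_i)<\infty\qquad(i\in V).\tag{3}$$
Then every $\rho_\Lambda$ is sequentially continuous.

**(III) Consistent measures.** Let $\mu$ be a probability measure such that, for all $V$ and $j\notin V$, the set $b(j,V,\omega)$ is non-null for $\mu$-almost every $\omega$. Then $\mu\gamma_\Lambda=\mu$ for all $\Lambda$ if and only if $\mu\gamma_i=\mu$ for all $i$.

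In (III), $E$ is arbitrary. The proof shows that single-site invariance makes $\gamma_\Lambda$ measurable outside a $\mu$-null set, so $\mu\gamma_\Lambda$ is defined.

### Relation to the printed statement

This is Theorem 4.1 of [7], strengthened in two places and corrected in one.

Part (I) is proved in [7] only among specifications that have densities. There too, uniqueness of densities means uniqueness up to null sets; see statement (P3) of that proof.

Part (III) is proved in [7] for probability measures $\lambda^i$ and for $\mu$ satisfying $\mu\lambda_j\{\omega:\omega_j\notin b(j,V,\omega)\}=0$. That condition makes $b(j,V,\omega)$ of full measure for almost every $\omega$, whereas we need it only to be non-null. The introduction of [7] leaves general $\mu$ open. By (III), the equivalence holds for *every* $\mu$ under the hypothesis of (I). Example 1 shows that it can fail without that hypothesis.

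The correction concerns $\mathcal F$-measurability, which [7] asserts for every $E$. It is inferred there from the fact that (2) does not depend on $x$. This is not enough, because the admissible $x$ vary with $\omega$. In Example 2, (N), (H1) and (H2) hold but *no* specification has the given single-site kernels.

No valid case of the printed theorem is lost. The recursion (2) determines the $\rho_\Lambda$, so the printed theorem can hold only when our $\rho_\Lambda$ are measurable. Whenever they are, (A) and (I)–(III) give all its assertions.

## 2. Previous proofs and what is new

For positive densities, recovering a joint law from its single-site conditionals by a telescoping product is due to Brook [1]; see also Besag [2]. Georgii [8, Theorem 1.33] reconstructs a specification that is already known to exist.

For finite $E$, Dachian and Nahapetian [3] proved the construction theorem under "very weak positivity", which is (H1) in that setting. Their approach uses explicit formulas and also identifies the consistent measures. In the positive case the formula is the product (4) below, and their compatibility condition makes the normalized product independent of the reference configuration and of the order of the sites [4, §2.1]. See [5] for a later treatment of the positive finite case.

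For general $E$, Fernández and Maillard treated positive kernels in [6, Appendix] and the present setting in [7]. I know of no other proof in this generality. Their proof takes (2) as a definition. A simultaneous induction on three statements shows that it is well defined. After two more lemmas, a second simultaneous induction proves five statements, with separate arguments for (I) and (III).

We use the product of Brook and Dachian–Nahapetian, and claim no novelty for it. The simplification comes from three points.

1. We characterize $\rho_\Lambda$ as the normalized solution of a linear condition whose solutions are all proportional. The condition passes to smaller fibres. Independence of the reference point, consistency, and (2) for every splitting follow at once.
2. For infinite $E$ one must control the normalizing integral. Regrouping the product makes it triangular. This one formula gives both integrability and the domination needed for (II).
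3. The same telescoping identity, used almost everywhere, proves (I) and (III) together.

Part (M) and the two examples are also new, to my knowledge. Section 3 is the whole proof, and it does not use the examples.

## 3. Proof

### 3.1 Balanced functions

Put $\rho_\emptyset=1$. Fix a nonempty $\Lambda$ and label its sites $1,\dots,n$. Fix a $\Lambda$-fibre, say that of $\omega$, and identify it with $E^\Lambda$. Call $x\in E^\Lambda$ *good* if $x\in b(\Lambda,\emptyset,\omega)$. Good points exist by (H1).

Call $f:E^\Lambda\to[0,\infty)$ *balanced* if, for each $i\in\Lambda$, we have $f=\rho_ig_i$ for some finite function $g_i$ that does not depend on the $i$-th coordinate.

For $x,\sigma\in E^\Lambda$, let $\sigma^k=(x_1,\dots,x_k,\sigma_{k+1},\dots,\sigma_n)$, so that $\sigma^0=\sigma$ and $\sigma^n=x$. Define
$$w_x(\sigma)=\prod_{k=1}^n\frac{\rho_k(\sigma^{k-1})}{\rho_k(\sigma^k)}\tag{4}$$
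whenever no denominator vanishes. If $x$ is good, then $w_x$ is defined everywhere and $w_x(x)=1$.

If $f$ is balanced and $w_x(\sigma)$ is defined, we have Brook's identity
$$f(\sigma)=f(x)\,w_x(\sigma).\tag{5}$$
Indeed, $g_k(\sigma^{k-1})=g_k(\sigma^k)$ gives $f(\sigma^{k-1})=f(\sigma^k)\rho_k(\sigma^{k-1})/\rho_k(\sigma^k)$. This uses the equations $f=\rho_ig_i$ only at the points $\sigma^0,\dots,\sigma^n$.

**Lemma 1.** If $x$ is good, then $w_x$ is balanced and $0<\int w_x\,d\lambda^\Lambda<\infty$.

*Proof.* Let $q_i(\sigma)=\rho_i(\sigma)/\rho_i(x_i\sigma)$. By (1), hypothesis (H2) applies to $x_i,x_j$ at every $\sigma$ in the fibre. It reads
$$c_{ij}\,q_i(\sigma)\,q_j(x_i\sigma)=c_{ji}\,q_j(\sigma)\,q_i(x_j\sigma),\qquad
c_{ij}=\frac{\rho_j(x_ix_j\sigma)}{\lambda_j(\rho_j/\rho_i)(x_i\sigma)}\in(0,\infty).$$
Neither $c_{ij}$ nor $c_{ji}$ depends on $(\sigma_i,\sigma_j)$. At $(\sigma_i,\sigma_j)=(x_i,x_j)$ all four $q$'s equal $1$, so $c_{ij}=c_{ji}$. Hence
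$$q_i(\sigma)\,q_j(x_i\sigma)=q_j(\sigma)\,q_i(x_j\sigma).$$
This says that $w_x(\sigma)=\prod_kq_k(\sigma^{k-1})$ is unchanged when two consecutive sites of the labelling are exchanged. So any site $i$ may be put first. The numerator $\rho_i(\sigma)$ is then the only term of (4) that involves $\sigma_i$. Thus $w_x$ is balanced.

Now pair each denominator in (4) with the next numerator:
$$w_x(\sigma)=\frac{\rho_1(\sigma)}{\rho_n(x)}\prod_{k=1}^{n-1}\frac{\rho_{k+1}}{\rho_k}(\sigma^k).$$
The $k$-th factor depends only on $\sigma_{k+1},\dots,\sigma_n$. Integrating over $\sigma_1$ with (N), we obtain
$$\int w_x\,d\lambda^\Lambda=\frac1{\rho_n(x)}\int\prod_{k=1}^{n-1}\frac{\rho_{k+1}}{\rho_k}(\sigma^k)\;\lambda^2(d\sigma_2)\cdots\lambda^n(d\sigma_n).\tag{6}$$
The integral of the $k$-th factor over $\sigma_{k+1}$ is $\lambda_{k+1}(\rho_{k+1}/\rho_k)(\sigma^k)$. By (H1) it lies between two positive finite constants, because $\sigma^k$ has spin $x_k$ at site $k$. Integrating over $\sigma_2,\dots,\sigma_n$ in this order finishes the proof. ∎

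### 3.2 Proof of (A)

On each $\Lambda$-fibre choose a good $x$ and define
$$\rho_\Lambda=\frac{w_x}{\int w_x\,d\lambda^\Lambda}.\tag{7}$$
By (5), *every balanced function is a constant multiple of $\rho_\Lambda$*. So $\rho_\Lambda$ is the only balanced function with integral $1$. In particular it does not depend on $x$ or on the labelling, it is positive at every good point, and $\rho_{\{i\}}=\rho_i$.

If $V$ is disjoint from $\Lambda$, then by (1) a single $x\in b(\Lambda,V,\omega)$ serves in (7) on the whole $(\Lambda\cup V)$-fibre of $\omega$. So $\rho_\Lambda$ is measurable on every fibre.

Let $\Gamma\subset\Lambda$. The restriction of $\rho_\Lambda$ to a $\Gamma$-fibre is balanced there, so it is a finite multiple of $\rho_\Gamma$. Integration identifies the multiple:
$$\rho_\Lambda=\rho_\Gamma\cdot\lambda_\Gamma\rho_\Lambda\quad\text{everywhere.}\tag{8}$$
For measurable $f,g\ge0$, Tonelli's theorem gives
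$$\lambda_\Lambda(f\,\lambda_\Gamma g)=\lambda_{\Lambda\setminus\Gamma}(\lambda_\Gamma f\cdot\lambda_\Gamma g)=\lambda_\Lambda(g\,\lambda_\Gamma f).\tag{9}$$
Consistency follows in the standard way (compare [8, Proposition 1.30]):
$$\gamma_\Lambda\gamma_\Gamma h=\lambda_\Lambda\big(\rho_\Lambda\,\lambda_\Gamma(\rho_\Gamma h)\big)=\lambda_\Lambda\big(h\,\rho_\Gamma\,\lambda_\Gamma\rho_\Lambda\big)=\gamma_\Lambda h.$$

To prove (2), let $\Lambda=\Theta\cup\Gamma$, $x\in b(\Theta,\Gamma,\omega)$ and $\kappa=(\lambda_\Gamma\rho_\Lambda)(x\omega)$. For $\tau\in E^\Gamma$, the point $x$ is good for the $\Theta$-fibre of $\tau\omega$, so $\rho_\Theta(x\tau\omega)>0$. Applying (8) at $x\tau\omega$, once for $\Theta$ and once for $\Gamma$, gives
$$(\lambda_\Theta\rho_\Lambda)(\tau\omega)=\kappa\,\frac{\rho_\Gamma}{\rho_\Theta}(x\tau\omega).$$
Integration over $\tau$ gives $1=\kappa\,\lambda_\Gamma(\rho_\Gamma/\rho_\Theta)(x\omega)$. Taking $\tau=\omega_\Gamma$ then yields $1/R_\Theta^\Gamma=\lambda_\Theta\rho_\Lambda$. This is finite and independent of $x$, and (8) becomes (2). ∎

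### 3.3 Proof of (II)

For each $j\in\Lambda$ take $x_j$ as in the hypothesis, with $V=\Lambda\setminus\{j\}$. This $x$ is good on every fibre, so $\rho_\Lambda=w_x/\lambda_\Lambda w_x$ on all of $\Omega$. The numerator is sequentially continuous by (4).

The integrand in (6) is sequentially continuous in the exterior configuration. It is bounded by
$$\prod_{k=1}^{n-1}\sup_\eta\frac{\rho_{k+1}}{\rho_k}(\sigma_{k+1}x_k\eta),$$
a product of functions of distinct single variables, each integrable by (3). By dominated convergence, the positive function $\lambda_\Lambda w_x$ is sequentially continuous. Hence so is $\rho_\Lambda$. ∎

### 3.4 Proof of (M)

Under the hypothesis of (II), the formula $\rho_\Lambda=w_x/\lambda_\Lambda w_x$ with $x$ fixed shows measurability.

In general, let $G\subset E^\Lambda\times\Omega$ be the set of pairs $(x,\omega)$ such that $w_x$ is defined at $\omega$ and almost everywhere on the $\Lambda$-fibre of $\omega$. This set is measurable by Tonelli's theorem, and each section $G_\omega$ contains the good points. Apply (5) to $f=\rho_\Lambda$, and integrate to find $f(x)$. This gives
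$$\rho_\Lambda(\omega)=F(x,\omega):=\frac{w_x(\omega)}{\lambda_\Lambda w_x(\omega)}\qquad\text{for all }(x,\omega)\in G,$$
where $F$ is jointly measurable on $G$.

Let $\pi$ be a probability measure equivalent to $\lambda^\Lambda$. On the measurable set $\{\omega:\pi(G_\omega)>0\}$, the function
$$\rho_\Lambda(\omega)=\frac1{\pi(G_\omega)}\int_{G_\omega}F(x,\omega)\,\pi(dx)$$
is measurable. This set contains every fibre whose good points form a non-null set. Under the hypothesis of (I), it is all of $\Omega$.

Finally let $E$ be standard Borel. The sets $\{\rho_\Lambda>t\}$ and $\{\rho_\Lambda\le t\}$ are the projections of the Borel sets $G\cap\{F>t\}$ and $G\cap\{F\le t\}$, so both are analytic. Souslin's theorem [9, Theorem 14.11] says that an analytic set with analytic complement is Borel. ∎

### 3.5 Proof of (I) and (III)

**Lemma 2.** Let $\mu$ be a probability measure with $\mu\gamma_i=\mu$ for all $i\in\Lambda$. If $b(\Lambda,\emptyset,\omega)$ is non-null for $\mu$-almost every $\omega$, then $\mu\gamma_\Lambda=\mu$.

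*Proof.* The measure $\nu=\mu\lambda_\Lambda$ is the product of $\lambda^\Lambda$ and the marginal of $\mu$ outside $\Lambda$, so it is $\sigma$-finite. We have $\mu=\mu\gamma_1\cdots\gamma_n$, and $\gamma_1\cdots\gamma_n(\cdot\mid\omega)$ has the density $x\mapsto\prod_k\rho_k(x_1\cdots x_k\omega)$ on the fibre of $\omega$. Hence $\mu\ll\nu$.

Write $\mu=f\nu$ with $f$ finite. We may take $f=0$ on every fibre whose set of good points is null. Testing on $\mathcal F_{\Lambda^c}$ gives $\lambda_\Lambda f=1$ $\mu$-almost everywhere. By (9), $\mu\gamma_i=(\rho_i\,\lambda_if)\,\nu$. So on $\mu$-almost every fibre:

- $f$ has integral $1$, and hence the good points form a non-null set;
- outside a $\lambda^\Lambda$-null set $N$, we have $\lambda_if<\infty$ and $f=\rho_i\,\lambda_if$ for all $i\in\Lambda$.

Fix such a fibre. Each set $\{(x,\sigma):\sigma^k\in N\}$ is $\lambda^\Lambda\otimes\lambda^\Lambda$-null. So for almost every $x$, the points $\sigma^0,\dots,\sigma^n$ avoid $N$ for almost every $\sigma$. At least one such $x$ is good. For that $x$, (5) gives $f=f(x)w_x$ almost everywhere. Since $f$ has integral $1$, we get $f=\rho_\Lambda$ almost everywhere on the fibre.

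By §3.4, $\rho_\Lambda$ is measurable on a measurable set containing all these fibres. Therefore, for measurable $h\ge0$,
$$\mu(h)=\mu\big(\lambda_\Lambda(fh)\big)=\mu\big(\lambda_\Lambda(\rho_\Lambda h)\big)=\mu\gamma_\Lambda(h).\qquad∎$$

Lemma 2 is the nontrivial direction of (III). For (I), let $\gamma'$ be any specification with $\gamma'_i=\gamma_i$ for all $i$, and fix $\Lambda$ and $\omega$. The measure $\mu=\gamma'_\Lambda(\cdot\mid\omega)$ is invariant under $\gamma_i$ for $i\in\Lambda$, and it agrees with $\delta_\omega$ on $\mathcal F_{\Lambda^c}$. Lemma 2 gives $\mu=\mu\gamma_\Lambda=\gamma_\Lambda(\cdot\mid\omega)$. The theorem is proved. ∎

## 4. Two counterexamples

Relabel the sites as $0,1,2,\dots$. We check (H2) with the following remark.

*Under (N) and (H1), hypothesis (H2) holds if every two-site fibre carries a balanced function $f\not\equiv0$.* Indeed, (5) and the bounds on (6) do not use (H2), so $f$ can be normalized to have integral $1$. The computation proving (2) then shows that both sides of (H2) equal $f(\omega)$.

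### Example 1: (III) can fail for general measures

Let $E=\{0,1,*\}$ and $\lambda^i=(\delta_0+\delta_1)/2$. Put $K(\omega)=1$ if $*\in\{\omega_0,\omega_1\}$, and $K(\omega)=2\cdot1_{\{\omega_0=\omega_1\}}$ otherwise. Let $\rho_0=\rho_1=K$ and $\rho_i=1$ for $i\ge2$.

Then (N) holds, and (H1) holds with $x_j=*$. The function $K$ is balanced if $\Lambda$ meets $\{0,1\}$, and the function $1$ is balanced otherwise. So (H2) holds and $\rho_{\{0,1\}}=K$.

Let $\mu$ fix $\omega_0=\omega_1=0$ and make the other spins independent with laws $\lambda^i$. Every $\gamma_i$ preserves $\mu$. But $\mu\gamma_{\{0,1\}}$ gives probability $1/2$ to $\{\omega_0=\omega_1=1\}$, so it differs from $\mu$.

### Example 2: for arbitrary $E$, no specification need exist

The example uses the standard height representation of 3-colourings. A specification would have to choose a height measurably from the tail of a colouring, which is impossible. Spins of measure zero can nevertheless carry a non-measurable choice, and that suffices for (H1) and (H2).

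**Definition.** By the axiom of choice, let $R\subset\mathbb Z^{\mathbb N}$ contain exactly one sequence from each class of eventually equal sequences. Give $R$ the trace of the Borel $\sigma$-algebra, and let $E=\mathbb Z\sqcup R$. Let $\lambda^i$ be counting measure on $\mathbb Z$ for $i\le1$, and on $\{0,1,2\}$ for $i\ge2$.

Given $\omega$, put $a_k=\omega_k$ if $\omega_k\in\mathbb Z$, and $a_k=0$ otherwise. Let $r=r(\omega)\in R$ represent the sequence $(a_k)$. It is constant on fibres. Call site $k$ *wild* if $\omega_k=r$. This is a measurable event, since it says that $\omega_k$ belongs to $R$ and is eventually equal to the sequence $a$.

Let $[m]\in\{0,\pm1\}$ be the residue of $m$ modulo $3$, and put $\varepsilon_k=[a_{k+1}-a_k]$. The bond $\{k,k+1\}$ is *satisfied* if one of its ends is wild, or if $k=0$ and $|a_1-a_0|=1$, or if $k\ge1$ and $\varepsilon_k\ne0$. Let $\chi_\Lambda$ be the indicator that all bonds meeting $\Lambda$ are satisfied. Put $h=a_0$ if site $1$ is wild, and $h=a_1$ otherwise. Define
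$$Q=\sum_{k\ge1}\big(\varepsilon_k-[r_{k+1}-r_k]\big),\qquad W=2^{-|h+Q|},\qquad \rho_i=\frac{\chi_iW}{\lambda_i(\chi_iW)}.$$
The sum $Q$ has finitely many nonzero terms and is bounded on each fibre.

**The hypotheses hold.** Fix a $\Lambda$-fibre with $j\in\Lambda$, and write $\asymp$ for equality up to factors bounded away from $0$ and $\infty$ on it. Then $W\asymp2^{-|h|}$. Let $\omega^{(j)}$ be $\omega$ with site $j$ made wild. We claim that
$$\lambda_j(\chi_jW)(\omega)\asymp W(\omega^{(j)}).$$
Suppose first that $j\in\{0,1\}$ and the other of these two sites is wild. The left side is then comparable to the sum of $2^{-|m|}$ over two or three residue classes modulo $3$, and both sides are $\asymp1$. In every other case the left side has between one and three nonzero terms. In each term, $h$ is within $1$ of its value at $\omega^{(j)}$. This proves the claim.

So $\rho_j$ is well defined, (N) holds, and $\rho_j(\omega^{(j)})\asymp1$. Since $\lambda_i(\rho_i/\rho_j)$ is an average of $1/\rho_j$, (H1) holds with $x_j=r(\omega)$. The function $\chi_{\{i,j\}}W$ is balanced and is positive when $i$ and $j$ are wild, so (H2) holds.

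It remains to check that $\rho_i$ is measurable. On the event that site $k$ is wild we have $r=\omega_k$, so the formula for $\rho_i$ is measurable there. Among configurations with no wild site, changing $\omega_i$ while keeping its bonds satisfied does not change $h+Q$. This is clear for $i=0$. For $i\ge1$ it holds because $\varepsilon_{i-1}+\varepsilon_i\in\{0,\pm2\}$ is determined by $a_{i+1}-a_{i-1}$ modulo $3$; for $i=1$ use also $a_1=a_0+\varepsilon_0$. So when no site is wild,
$$\rho_i=\chi_i/\lambda_i\chi_i,\tag{10}$$
which is measurable.

**There is no specification.** Suppose $\gamma'$ is a specification with single-site kernels $\gamma_i=\rho_i\lambda_i$. Let $c=(c_k)_{k\ge2}$ be a sequence in $\{0,1,2\}$ with $c_{k+1}\ne c_k$. For $n\ge2$ put $\mu_n^c=\gamma'_{\{0,\dots,n-1\}}(\cdot\mid c)$. This depends measurably on $(c_k)_{k\ge n}$ and on nothing else.

The measure $\mu_n^c$ is invariant under $\gamma_0,\dots,\gamma_{n-1}$. So almost surely each spin lies in the set counted by its $\lambda^i$, and all bonds are satisfied. Given $(c_k)_{k\ge n}$, such a configuration is determined by
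$$\varepsilon=(\varepsilon_0,\dots,\varepsilon_{n-1})\in\{\pm1\}^n\quad\text{and}\quad H_n=a_0+\varepsilon_0+\dots+\varepsilon_{n-1}\in c_n+3\mathbb Z.$$
By (10), $\gamma_0$ flips $\varepsilon_0$ with probability $1/2$, and $\gamma_i$, for $1\le i<n$, exchanges $\varepsilon_{i-1}$ and $\varepsilon_i$ with probability $1/2$. None of them changes $H_n$. Thus $\mu_n^c$ is invariant under this flip and these exchanges, which together act transitively on $\{\pm1\}^n$. Hence $\varepsilon$ is uniform and independent of $H_n$.

The event $\{a_k=c_k\text{ for }2\le k<n\}$ is determined by $\varepsilon$ and has positive probability. By consistency, conditioning $\mu_n^c$ on it gives $\mu_2^c$. So $H_n$ has the same law under $\mu_2^c$ as under $\mu_n^c$. Under $\mu_2^c$ we have $H_n=H_2+S_n(c)$, where $S_n(c)=\sum_{k=2}^{n-1}[c_{k+1}-c_k]$.

Let $M(c)\in\mathbb Z$ be the least median of $H_2$ under $\mu_2^c$. Then $M$ is measurable, and $M(c)+S_n(c)$ is a measurable function of $(c_k)_{k\ge n}$.

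Now take $c$ random, with $c_2$ uniform and independent uniform steps $\pm1$ modulo $3$. Then $S_n$ is a sum of $n-2$ independent signs and is independent of $(c_k)_{k\ge n}$. For every integer $m$,
$$\mathbb P(M=m)\le\max_s\mathbb P(S_n=s)\longrightarrow0\qquad(n\to\infty).$$
This is impossible for an integer-valued random variable. ∎
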